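\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\ka}{\mathfrak a}
\newcommand{\kn}{\mathfrak n}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Vector distances in dense sets]{Vector distances in dense subsets of symmetric spaces of higher rank}
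\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Furstenberg--Katznelson--Weiss theorem for the vector-valued distance on a symmetric space of non-compact type with no factor of rank one. A measurable set of upper density $\delta$ realizes every point of the Weyl chamber that lies at distance at least $C\log(2/\delta)$ from the walls. The order of this threshold is optimal, and the statement fails whenever there is a factor of rank one. The proof gives a power saving in finite balls. We deduce exponential bounds for measurable colorings of the graph defined by a single double coset, and an approximation theorem for singular values in sparse subsets of lattices.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A measurable subset of the Euclidean plane of positive upper density contains two points at every sufficiently large distance. This is a theorem of Furstenberg--Katznelson--Weiss~\cite{FKW}, with other proofs by Bourgain~\cite{Bou} and Falconer--Marstrand~\cite{FM}. On a symmetric space $G/K$ of rank $r$, a pair of points has $r$ independent invariants, which together form its vector distance. The corresponding problem is to decide which vector distances must occur in a dense set. There are two obstacles. The group $G$ is not amenable, so a dense set need not give rise to a $G$-invariant measure. Also, one has to solve $r$ exact equations inside a set which has no regularity.

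Bj\"orklund--Fish--Parkinson~\cite{BFP} obtained analogues of the Euclidean theorems for homogeneous trees and certain affine buildings, where the distance takes discrete values. For the hyperbolic plane, the literature concerns colorings that forbid one distance $d$. Kloeckner~\cite{Klo} showed that $O(d)$ colors suffice for large $d$, and DeCorte--Golubev~\cite{DG} showed that at least six measurable colors are then needed. Voronov~\cite{Vor} proved that measurability makes no difference to the number of colors. We know of no published result that produces a prescribed vector distance in an arbitrary dense subset of a symmetric space of higher rank.

Here we solve the problem away from the walls of the Weyl chamber, for all spaces with no factor of rank one. The answer is stronger than in the Euclidean case. There the threshold has to depend on the set, as one sees by rescaling. In our case it depends only on the density, and only logarithmically.

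\subsection{Main result}
Let $X=G/K$ be a Riemannian symmetric space of non-compact type, with $G$ the identity component of its isometry group and $o=K$ the base point. Let $\ka$ be a Cartan subspace and $\ka^+$ a closed Weyl chamber. The Cartan projection $\kappa:G\to\ka^+$ is defined by $g\in Ke^{\kappa(g)}K$, and the \emph{vector distance} by
\[
\kappa(go,g'o):=\kappa(g^{-1}g').
\]
It determines an ordered pair of points up to the action of $G$. Its norm is the Riemannian distance $d$, and one has the standard inequality
\begin{equation}\label{lip}
\|\kappa(x,y)-\kappa(x',y')\|\le d(x,x')+d(y,y').
\end{equation}
For $H\in\ka^+$ put $L(H):=\min_{\alpha}\alpha(H)$, where $\alpha$ runs over the positive restricted roots. This is comparable to the distance from $H$ to the walls.

A set $E\subseteq X$ \emph{realizes} $H$ if $\kappa(x,y)=H$ for some $x,y\in E$. Let $B_R$ be the ball of radius $R$ around $o$. The \emph{upper density} of a measurable set $E$ is $\limsup_{R\to\infty}\vol(E\cap B_R)/\vol(B_R)$.

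\begin{theorem}\label{thm:main}
Suppose that no irreducible factor of $X$ has rank one. There are constants $c,C>0$, depending only on $X$, with the following properties.

{\rm(i)} A measurable set $E\subseteq X$ of upper density $\delta>0$ realizes every $H\in\ka^+$ with
\[
L(H)\ge C\log(2/\delta).
\]

{\rm(ii)} More precisely, if $R\ge C\|H\|$ and a measurable set $E\subseteq B_R$ does not realize $H$, then
\[
\vol(E)\le Ce^{-cL(H)}\vol(B_R).
\]
\end{theorem}

\begin{example}
Let $X$ be the space of positive definite real $n\times n$ matrices of determinant one, with $n\ge3$, and let $E$ have upper density $\delta$. Suppose that $\lambda_1>\dots>\lambda_n>0$ have product one and satisfy $\lambda_i/\lambda_{i+1}\ge(2/\delta)^{2C}$. Then there are $P,Q\in E$ such that $P^{-1}Q$ has exactly the eigenvalues $\lambda_1,\dots,\lambda_n$.
\end{example}

\subsection{Colorings and lattices}
For $H\ne0$ let $\chi_m(H)$ be the least number of measurable sets, none realizing $H$, that cover $X$. This is the measurable chromatic number of the graph defined by the double coset $Ke^HK$.

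\begin{corollary}\label{cor:color}
Under the hypothesis of Theorem~\ref{thm:main}, for $\|H\|\ge1$ we have
\[
e^{cL(H)}\ll\chi_m(H)\le e^{O(\|H\|)}.
\]
In particular, if $H$ is regular then $\log\chi_m(tH)\asymp_H t$ as $t\to\infty$.
\end{corollary}

When $L(H)\asymp R$, part (ii) of the theorem saves a power of the volume. It can therefore be applied to very small neighborhoods of sparse discrete sets.

\begin{corollary}\label{cor:lattice}
Keep the same hypothesis and let $\Gamma\subset G$ be a lattice. There are $c',C'>0$, depending only on $X$ and $\Gamma$, with the following property. Let $L(H)\ge C'$ and $R\ge C'\|H\|$. If $S\subset\Gamma$ satisfies $So\subset B_R$ and $\#S\ge e^{-c'L(H)}\vol(B_R)$, then
\[
\|\kappa(\gamma^{-1}\gamma')-H\|\le e^{-c'L(H)}\qquad\text{for some }\gamma,\gamma'\in S.
\]
\end{corollary}

For $\SL(n,\Z)$ with $n\ge3$, this prescribes all the singular values of $\gamma^{-1}\gamma'$ up to an exponentially small relative error.

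\subsection{Optimality and the role of the rank}
The upper bound in Corollary~\ref{cor:color} gives sets of upper density at least $e^{-O(\|H\|)}$ that do not realize $H$. Hence $\log(2/\delta)$ cannot be replaced by a function of smaller order. The hypothesis on the factors is also necessary.

\begin{proposition}\label{prop:rankone}
If $X$ has a factor of rank one, then $\chi_m(H)\ll\|H\|$ whenever $L(H)$ is large enough. In particular some set of upper density $\gg\|H\|^{-1}$ does not realize $H$.
\end{proposition}

Thus assertion (i) of Theorem~\ref{thm:main} holds if and only if $X$ has no factor of rank one. It fails, for example, for a product of hyperbolic planes.

\begin{remark}
If $G$ is simple of higher rank and $E$ is invariant under a lattice, a logarithmic threshold follows from the uniform decay of matrix coefficients~\cite{Oh}. For general sets, property (T) does not suffice, since Proposition~\ref{prop:rankone} applies to $\Sp(n,1)$.
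\end{remark}

\begin{remark}
We prove nothing about vectors $H$ on or near the walls, nor about colorings with non-measurable classes.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We restrict $E$ to the orbits of a unipotent subgroup $N$. On $N$, a scale is a tuple of $r$ lengths, one for each simple root. There are three steps.

(i) We construct a curve in $N$ on which $\kappa$ is exactly $H$, and along which each of the $r$ lengths runs through $\gg L(H)$ dyadic values. The construction uses Lusztig's total positivity~\cite{Lus}. The region in which we work, where the corner minors dominate, is familiar from the geometric crystals of Berenstein--Kazhdan~\cite{BK} and from~\cite{ABHL}. This is the only step that uses the hypothesis on the rank.

(ii) Along one root subgroup, a set of density $\delta$ is nearly uniform at all but $O(\log(2/\delta))$ dyadic lengths. This is an entropy count of the kind used in fractal geometry, as in~\cite{Hoc}. We apply it to each simple root separately, so our scales need not be nested.

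(iii) A set that is nearly uniform along every simple root at one scale contains two points differing by a point of the curve. The closest earlier argument is that of Kuca--Orponen--Sahlsten~\cite{KOS} for the parabola in $\R^2$. They find a box in which a rescaled Frostman measure is close to a smooth measure. In our situation the lengths attached to non-simple roots may stay fixed along the curve, so step (ii) says nothing about those directions. We recover them from commutators, an idea that goes back to the high entropy method of Einsiedler--Katok~\cite{EK}.

Step (iii) is the subject of Part~\ref{part1}. The other two steps are carried out in Part~\ref{part2}.

\subsection{Convention}
Implied constants may depend on $X$ and on auxiliary choices fixed once and for all. Other dependence is shown by a subscript or stated. By inner regularity it is enough to prove Theorem~\ref{thm:main}(ii) for compact $E$, so all subsets of $N$ below are Borel.

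\section{Consequences and counterexamples}

\subsection{Proof of Corollary~\ref{cor:color}}
If $k$ measurable sets cover $X$, then one of them fills a proportion at least $1/k$ of $B_R$. The lower bound therefore follows from Theorem~\ref{thm:main}(ii).

For the upper bound, use a maximal $\frac13$-separated set to partition $X$ into Borel cells of diameter less than one. Each cell comes within distance $\|H\|$ of at most $e^{O(\|H\|)}$ others. Color the cells greedily so that such pairs receive different colors. \qed

\subsection{Proof of Corollary~\ref{cor:lattice}}
Put $c'=c/(2\dim X+2)$ and $\eps=\frac12e^{-c'L(H)}$. Let $E\subset B_{R+1}$ be the $\eps$-neighborhood of $So$. The orbit $\Gamma o$ is uniformly separated and has finite stabilizers. Hence
\[
\vol(E)\gg_\Gamma\eps^{\dim X}\#S\gg e^{-cL(H)/2}\vol(B_{R+1}).
\]
If $C'$ is large, then $E$ realizes $H$ by Theorem~\ref{thm:main}(ii). Now apply~\eqref{lip}. \qed

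\subsection{Proof of Proposition~\ref{prop:rankone}}
We adapt the checkerboard coloring of~\cite{Klo}. Let $X_1$ be a factor of rank one, and let $D$ be the norm of the component of $H$ in that factor. It suffices to color $X_1$ with $O(D)$ Borel colors so that the distance $D$ is avoided.

Write the points of $X_1$ as $na_to$ in Iwasawa coordinates, with $a_t$ of unit speed and expanding the unipotent group $N_1$. The coordinate $t$ is $1$-Lipschitz. We first color by $\lfloor t\rfloor$ modulo $\lceil D\rceil+2$. It then remains to color each slab $k\le t<k+1$ with $O(1)$ colors, and by translation we may take $k=0$.

If $na_to$ and $n'a_{t'}o$ lie in this slab at distance $D$, then $|d(o,n^{-1}n'o)-D|\le2$. For $u$ in a compact subset of $N_1\smallsetminus\{1\}$ and $s\ge0$, we have
\[
d(o,a_sua_{-s}o)=d(a_{-s}o,ua_{-s}o)=2s+O(1),
\]
because the two geodesic rays have different endpoints and the curvature is bounded above by a negative constant. For large $D$ it follows that $a_{-D/2}n^{-1}n'a_{D/2}$ lies in a fixed compact set $\Omega\subset N_1\smallsetminus\{1\}$. The greedy argument above gives a Borel coloring of $N_1$ with $O(1)$ colors in which $u^{-1}u'\notin\Omega$ whenever $u,u'$ have the same color. Conjugating it by $a_{D/2}$ finishes the proof. \qed

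\part{Local theory: A single scale}\label{part1}

The aim of this part is Proposition~\ref{prop:local}. The vector $H$ plays no role in it.

\section{Preliminaries}

\subsection{A split subgroup}
The restricted roots $\alpha$ for which $2\alpha$ is not a root form a reduced root system, with the same Weyl group $W$ and the same chambers. Let $\alpha_1,\dots,\alpha_r$ be its simple roots, $s_i$ the simple reflections, and $\omega_i$ the fundamental weights. Let $w_0$ be the longest element of $W$, and $\rho^\vee$ half the sum of the positive coroots.

Let $\vartheta$ be the Cartan involution. Choose a root vector $e_i$ for $\alpha_i$ with $[e_i,-\vartheta e_i]=\alpha_i^\vee$. The elements $e_i,-\vartheta e_i$ satisfy the Serre relations. They generate a $\vartheta$-stable split semisimple subalgebra $\mathfrak g_0$ with Cartan subalgebra $\ka$; compare~\cite[Th\'eor\`eme 7.2]{BT}.

Let $\kn$ be the subalgebra generated by the $e_i$. Put
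\[
N:=\exp\kn,\qquad m:=\dim N,\qquad x_i(t):=\exp(te_i).
\]
Let $\chi_i:N\to\R$ be the homomorphisms with $\chi_i(x_j(t))=\delta_{ij}t$. Together they identify $N/[N,N]$ with $\R^r$.

Let $\pi_i$ be the fundamental representations of the simply connected split group with Lie algebra $\mathfrak g_0$. We use an inner product for which $\pi_i(\vartheta Z)=-\pi_i(Z)^*$ for $Z\in\mathfrak g_0$. Then
\begin{equation}\label{norm}
\omega_i(\kappa(g))=\log\|\pi_i(g)\|,\qquad g\in N\exp\ka.
\end{equation}
Let $v_i^+$ and $v_i^-$ be unit vectors of highest and lowest weight.

\subsection{Total positivity}\label{sub:TP}
For a reduced word $\mathbf j=(j_1,\dots,j_m)$ of $w_0$ and $\tau\in\R^m$, put
\[
n_{\mathbf j}(\tau):=x_{j_1}(e^{\tau_1})\cdots x_{j_m}(e^{\tau_m}),\qquad
\Lambda_{\mathbf j}\tau:=\sum_{k=1}^m\tau_k\beta_k^\vee,
\]
where $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$. The $\beta_k$ list the positive roots. We use the following two standard facts; see~\cite{Lus,BZ}.

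\begin{itemize}
\item[(P1)] The map $n_{\mathbf j}$ is a diffeomorphism from $\R^m$ onto an open subset of $N$ that does not depend on $\mathbf j$. If $n_{\mathbf j}(\tau)=n_{\mathbf j'}(\tau')$, then each $e^{\tau'_k}$ is a fixed quotient of polynomials with positive coefficients in the $e^{\tau_l}$. In particular $\tau\mapsto\tau'$ is Lipschitz.
\item[(P2)] We have $|\langle\pi_i(n_{\mathbf j}(\tau))v_i^-,v_i^+\rangle|=e^{\omega_i(\Lambda_{\mathbf j}\tau)}$. In particular $\Lambda_{\mathbf j}\tau$ depends only on the element $n_{\mathbf j}(\tau)$.
\end{itemize}

We fix one reduced word $\mathbf i=(i_1,\dots,i_m)$, and write $n(\tau)$ and $\Lambda$ for the corresponding maps.

\subsection{Averaging operators}
Fix a Euclidean norm on $\kn$ for which the root spaces are orthogonal and the $e_i$ have length one. Put $|n|:=\|\log n\|$ and $\cN(\lambda):=\{n:|n|\le\lambda\}$. The Haar measure of a set $F\subset N$ is denoted by $|F|$.

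For a finite measure $\sigma$ on $N$ let
\[
T_\sigma f(x):=\int f(xn)\,d\sigma(n),\qquad T_n:=T_{\delta_n}.
\]
Then $T_\sigma T_{\sigma'}=T_{\sigma*\sigma'}$, and the norm of $T_\sigma$ on any $L^p$ is at most the total variation of $\sigma$.

Fix a smooth probability density $\varphi$ on $\kn$, supported in the unit ball and positive on the closed ball of radius $\frac12$. Put $\varphi_\lambda(\exp Y):=\lambda^{-m}\varphi(Y/\lambda)$ and $M_\lambda:=T_{\varphi_\lambda}$. The group law is smooth, and $\Ad(n)$ is linear with determinant one. Hence there is $C_0\ge2$ such that, for $0<\lambda\le1$,
\begin{align}
\varphi_\lambda&\ll\varphi_{C_0\lambda}*\delta_n&&(|n|\le\lambda),\label{a}\\
\varphi_\lambda*\delta_n&\ll\delta_n*\varphi_{C_0\lambda}&&(|n|\le2),\label{b}\\
\|\varphi_\lambda*\delta_n-\delta_n*\varphi_\lambda\|_1&\ll|n|&&(|n|\le1),\label{c}\\
|\varphi_\lambda*\delta_n-\varphi_\lambda|&\ll\lambda^{-1}|n|\,\varphi_{C_0\lambda}&&(|n|\le\lambda).\label{d}
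\end{align}

\subsection{Regular points}
The function $\chi_i$ is a coordinate on each coset $y\,x_i(\R)$. For $j\in\Z$, cut every such coset into the dyadic intervals of length $2^j$ in this coordinate. Let $\EE_{i,j}$ be the operator that averages over these intervals. It is self-adjoint and preserves integrals.

Let $0<\eta<1$, and let $F\subset N$ be bounded with $|F|>0$. We call $x\in F$ an \emph{$(i,j)$-regular point} if
\[
\EE_{i,j-k}1_F(x)\le2^{\eta k}\,\EE_{i,j}1_F(x)\qquad\text{for all }k\ge0.
\]
Let $b_{i,j}(F)$ be the proportion of points of $F$ that are not $(i,j)$-regular. Both notions depend on $\eta$.

\section{Smoothing along curves}

Let $B\ge1$ and $0<\theta\le1$. We call a probability measure $\sigma$ on $N$ \emph{$(B,\theta)$-smoothing} if the operator norms on $L^2(N)$ satisfy
\[
\|T_\sigma(T_n-1)\|\le B|n|^\theta,\qquad\|T_\sigma^*(T_n-1)\|\le B|n|^\theta\qquad(|n|\le1).
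\]
Fix a smooth probability density $\zeta$ with compact support in $(0,1)$. For a curve $\gamma:[0,1]\to N$, let $\sigma_\gamma$ be the image of $\zeta(s)\,ds$.

The next lemma uses the method of Ricci--Stein~\cite{RS} and Christ--Nagel--Stein--Wainger~\cite{CNSW}. We give the proof because we need stability under perturbation.

\begin{lemma}\label{lem:smooth}
Let $\gamma_0:[0,1]\to N$ be real analytic, and suppose that the functions $1,\chi_1\circ\gamma_0,\dots,\chi_r\circ\gamma_0$ are linearly independent. Then there are $B,\theta$ such that $\sigma_\gamma$ is $(B,\theta)$-smoothing for every $\gamma$ in a $C^\infty$-neighborhood of $\gamma_0$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\gamma_0$. For $q\ge1$ consider
\[
\Phi_\gamma(s_1,\dots,s_{2q}):=\gamma(s_1)^{-1}\gamma(s_2)\cdots\gamma(s_{2q-1})^{-1}\gamma(s_{2q}).
\]
We claim that, for some $q$, the differential of $\Phi_{\gamma_0}$ is onto at some point.

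By hypothesis, the vectors $Y(s)=\gamma_0(s)^{-1}\gamma_0'(s)$ span $\kn/[\kn,\kn]$. The values of $\Phi_{\gamma_0}$, taken over all $q$, form a subgroup whose image in $N/[N,N]$ has an interior point. Since $N$ is nilpotent, this subgroup is $N$. The vectors $\Ad(g)Y(s)$, $g\in N$, span an ideal that maps onto $\kn/[\kn,\kn]$, so they span $\kn$. At $s'=s$, the word $g\gamma_0(s)^{-1}\gamma_0(s')g^{-1}$ equals $1$ and has $s'$-derivative $\Ad(g)Y(s)$. Concatenating $m$ such words proves the claim. By adding trivial factors we may assume that $q$ is a power of two.

Write the differential of $\Phi_\gamma$ in a left-invariant frame. Let $J_\gamma$ be an $m\times m$ minor with $J_{\gamma_0}\not\equiv0$. By analyticity and compactness, $[0,1]^{2q}$ is covered by finitely many balls on each of which some directional derivative of $J_{\gamma_0}$, of order at most $k_0$, is bounded away from zero. This remains true for $\gamma$ near $\gamma_0$. The van der Corput sublevel estimate~\cite{CCW}, applied on lines, shows that $\{|J_\gamma|\le u\}$ has measure $\ll u^{1/k_0}$ for $0<u\le1$.

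We have $(T_{\sigma_\gamma}^*T_{\sigma_\gamma})^q=T_\nu$, where $\nu$ is the image of $\zeta^{\otimes2q}$ under $\Phi_\gamma$. Let $\psi$ be a smooth cutoff that vanishes on $[-\frac12,\frac12]$ and equals one outside $[-1,1]$. Let $\nu_u$ be the image of $\psi(J_\gamma/u)\zeta^{\otimes2q}$. Then $\|\nu-\nu_u\|\ll u^{1/k_0}$.

By Cramer's rule, a left-invariant unit vector field $Y$ lifts through $\Phi_\gamma$ to $J_\gamma^{-1}V$, with $V$ bounded in $C^1$. Integration by parts gives $|\int Yf\,d\nu_u|\ll u^{-2}\|f\|_\infty$ for smooth $f$. Therefore
\[
\|\nu*\delta_n-\nu\|\ll u^{1/k_0}+u^{-2}|n|\ll|n|^{1/(3k_0)},
\]
on taking $u=|n|^{1/3}$.

Finally, any bounded operator $S$ satisfies $\|S(T_n-1)\|^2\le2\|S^*S(T_n-1)\|$. Repeated use of this gives the required bound for $T_{\sigma_\gamma}$, with $\theta=1/(6qk_0)$. The bound for the adjoint follows by applying the argument to the curve $s\mapsto\gamma_0(s)^{-1}$.
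\end{proof}

\section{Recurrence at a regular scale}

\begin{proposition}\label{prop:local}
There is $\eps_0>0$ such that for every $(B,\theta)$ there is $\eta>0$ with the following property. Let $F\subset N$ be bounded, with $|F|>0$ and $b_{i,0}(F)\le\eta$ for all $i$. Let $\sigma$ be a $(B,\theta)$-smoothing measure supported in $\cN(\eps_0)$. Then there are $x\in F$ and $n\in\supp\sigma$ with $xn\in F$.
\end{proposition}

Throughout this section we assume that $b_{i,0}(F)\le\eta$ for all $i$, and we write $f=1_F$. Implied constants do not depend on $\eta$ or $F$. Let $F_i$ be the set of $(i,0)$-regular points. By definition,
\begin{equation}\label{reg}
|F\smallsetminus F_i|\le\eta|F|,\qquad\EE_{i,-k}1_{F_i}\le2^{\eta k}\,\EE_{i,0}f\quad(k\ge0).
\end{equation}

\subsection{Almost invariance}

\begin{lemma}\label{lem:inv}
There is $\eps_0\in(0,1]$ such that for every $\lambda\in(0,1]$, and all $\eta$ small enough in terms of $\lambda$,
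\[
\|(T_n-1)M_\lambda f\|_1\le\tfrac14|F|\qquad(n\in\cN(\eps_0)).
\]
\end{lemma}

\begin{proof}
By (P1), the products $x_{i_1}(t_1)\cdots x_{i_m}(t_m)$ with $\sum|t_k|\le\frac1{40}$ form a set with an interior point. So for small $\eps_0$, every $n\in\cN(\eps_0)$ is a product of $2m$ elements $x_i(t)$ whose parameters satisfy $\sum|t|\le\frac1{20}$. By~\eqref{c}, we may also assume that $\|T_nM_\lambda-M_\lambda T_n\|_{1\to1}\le\frac1{10}$ for all $\lambda$.

By telescoping, $M_\lambda(T_n-1)$ is a sum of $2m$ operators
\[
S=M_\lambda T_{n'}(T_{x_i(t)}-1),
\]
with $n'$ bounded. For $k\ge0$ write
\[
f=\EE_{i,0}f+(\EE_{i,-k}f-\EE_{i,0}f)+(f-\EE_{i,-k}f).
\]
The first term is constant on unit intervals, so $\|S\EE_{i,0}f\|_1\le2|t||F|$. The second term has integral zero, and~\eqref{reg} bounds its positive part. Its $L^1$-norm is therefore at most $2(\eta+2^{\eta k}-1)|F|$.

For the third term, note that $S^*$ maps the unit ball of $L^\infty$ to functions that are $O_\lambda(1)$-Lipschitz along the cosets of $x_i(\R)$. By duality, $\|S(1-\EE_{i,-k})\|_{1\to1}\ll_\lambda2^{-k}$.

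Choosing $k$ large and then $\eta$ small, we obtain $\|M_\lambda(T_n-1)f\|_1\le(\frac1{10}+\frac1{20})|F|$. The lemma follows.
\end{proof}

\subsection{Non-concentration in all directions}
Let $d_N$ be a left-invariant Riemannian distance on $N$, and put
\[
w(x):=\int_Fe^{-d_N(x,y)}\,dy.
\]
Since $N$ has polynomial growth, $\int w\asymp|F|$. We have $w(xn)\asymp w(x)$ for $n$ in a fixed compact set. Also $T_\psi f\ll w$ whenever $\psi$ is a bounded density supported in a fixed compact set.

\begin{lemma}\label{lem:frost}
There is an integer $q$, depending only on $N$, and a set $F'\subseteq F$ with $|F\smallsetminus F'|\ll\eta|F|$, such that
\[
M_\lambda1_{F'}\ll\lambda^{-q\eta}w\qquad(0<\lambda\le C_0).
\]
\end{lemma}

\begin{proof}
Let $A_{i,\lambda}$ be the average of $T_{x_i(t)}$ over $|t|\le\lambda$. We first find indices $j_1,\dots,j_q$ such that $A_{j_q,2}\cdots A_{j_1,2}$ is given by a bounded density.

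By (P1), the polynomial map $(t_k)\mapsto x_{i_1}(t_1)\cdots x_{i_m}(t_m)$ has Jacobian $J\not\equiv0$. The number of regular points in a fiber is bounded, and $|J|^{1-p}$ is locally integrable for some $p>1$. Hence the image of Lebesgue measure on $[-2,2]^m$ has a compactly supported density in $L^p$. By Young's inequality, a convolution power of this density is bounded. This gives the required indices.

Put $F^0=F$, and define inductively
\[
F^k:=\bigl\{x\in F^{k-1}\cap F_{j_k}:\ \EE_{j_k,0}1_{F^{k-1}}(x)\ge\tfrac12\EE_{j_k,0}f(x)\bigr\},\qquad g_k:=1_{F^k}.
\]
On a unit interval where the displayed inequality fails, at least half of $F$ lies outside $F^{k-1}$. Thus $|F\smallsetminus F^k|\le\eta|F|+3|F\smallsetminus F^{k-1}|$, and $F':=F^q$ has the required measure.

Write $i=j_k$. From~\eqref{reg} we get $\EE_{i,-l}\,g_k\le2^{1+\eta l}\,\EE_{i,0}\,g_{k-1}$ for all $l\ge0$. An interval of length $2\lambda$ is covered by three dyadic intervals of comparable length. It follows that
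\[
A_{i,\lambda}g_k\ll\lambda^{-\eta}A_{i,2}g_{k-1}\qquad(0<\lambda\le1).
\]
Combining this with~\eqref{a} and~\eqref{b}, we find for $C_0\lambda\le1$ that
\[
M_\lambda g_k\ll M_{C_0\lambda}A_{i,\lambda}g_k\ll\lambda^{-\eta}M_{C_0\lambda}A_{i,2}g_{k-1}\ll\lambda^{-\eta}A_{i,2}M_{C_0^2\lambda}g_{k-1}.
\]
For $\lambda\le C_0^{-2q}$ we may iterate, and obtain
\[
M_\lambda g_q\ll\lambda^{-q\eta}A_{j_q,2}\cdots A_{j_1,2}M_{C_0^{2q}\lambda}f\ll\lambda^{-q\eta}w.
\]
For the remaining values of $\lambda$ we simply have $M_\lambda f\ll w$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Put $g=1_{F'}$ and $h=gw^{-1/2}\in L^2(N)$. It suffices to show that $\langle T_\sigma h,h\rangle>0$. We assume that $q\eta\le\theta/4$. Since $M_\lambda h\asymp w^{-1/2}M_\lambda g$, Lemma~\ref{lem:frost} gives
\begin{equation}\label{L2}
\|M_\lambda h\|_2\ll\lambda^{-\theta/8}|F|^{1/2}\qquad(0<\lambda\le C_0).
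\end{equation}

We begin with the high frequencies. Put $h_0=M_1h$ and $h_j=(M_{2^{-j}}-M_{2^{1-j}})h$ for $j\ge1$. Then $h=\sum h_j$ in $L^2$, and $\|h_j\|_2\ll2^{\theta j/8}|F|^{1/2}$.

Let $j\ge2$ and $\mu=2^{-j/2}$. Since $h\ge0$, inequality~\eqref{d} gives $|M_\mu h_j|\ll2^{-j/2}M_{C_0\mu}h$. The smoothing hypothesis gives $\|T_\sigma(1-M_\mu)\|\le B\mu^\theta$. Using~\eqref{L2} we get
\[
\|T_\sigma h_j\|_2\le B\mu^\theta\|h_j\|_2+\|M_\mu h_j\|_2\ll B\,2^{-3\theta j/8}|F|^{1/2}.
\]
The same bound holds for $T_\sigma^*$. Hence $|\langle T_\sigma h_j,h_k\rangle|\ll B\,2^{-\theta\max(j,k)/4}|F|$. Summing over $\max(j,k)>J$ and putting $\lambda=2^{-J}$, we obtain
\begin{equation}\label{high}
|\langle T_\sigma h,h\rangle-\langle T_\sigma M_\lambda h,M_\lambda h\rangle|\ll_\theta B\lambda^{\theta/8}|F|.
\end{equation}

We turn to the low frequencies. Let $n\in\cN(\eps_0)$, and let $\eta$ be small in terms of $\lambda$. Lemmas~\ref{lem:inv} and~\ref{lem:frost} show that $\int\min(T_nM_\lambda g,M_\lambda g)\ge\frac12|F|$. By the Cauchy--Schwarz inequality,
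\[
\langle T_nM_\lambda h,M_\lambda h\rangle\gg\int\frac{\min(T_nM_\lambda g,M_\lambda g)^2}{w}\ge\frac{|F|^2}{4\int w}\gg|F|.
\]
The constants here do not depend on $\lambda$, $B$ or $\theta$. Integrate this over $\sigma$. Now choose $\lambda$ so that the error~\eqref{high} is smaller than the resulting lower bound, and then choose $\eta$. \qed

\part{Global theory: Many scales}\label{part2}

From now on $X$ has no factor of rank one. We fix $H\in\ka^+$, write $L=L(H)$, and assume that $L$ is larger than a constant depending on $X$.

\section{Unipotent elements with given Cartan projection}

\begin{proposition}\label{prop:curve}
There are $c_1>0$ and $v\in\R^m$, independent of $H$, such that
\begin{equation}\label{v}
v_k\ne0\ \text{ for all }k,\qquad v_k\ne v_l\ \text{ whenever }i_k\ne i_l,
\end{equation}
and such that the following holds. There are $\tau^*\in\R^m$ with $\|\tau^*\|\ll\|H\|$, and a smooth map $z:[0,c_1L]\to\R^m$ with $\|z^{(k)}\|_\infty\ll_ke^{-L/4}$ for all $k\ge0$, for which
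\[
\kappa\bigl(n(\tau^*+sv+z(s))\bigr)=H\qquad(0\le s\le c_1L).
\]
\end{proposition}

The idea is to find a large region in which $\kappa(n(\tau))$ is very close to the linear function $\Lambda\tau$, and then to move along the kernel of $\Lambda$.

\begin{example}
For $\SL(3,\R)$ and $\mathbf i=(1,2,1)$ we have, with $t_k=e^{\tau_k}$,
\[
n(\tau)=\begin{pmatrix}1&t_1+t_3&t_1t_2\\0&1&t_2\\0&0&1\end{pmatrix}.
\]
The corner minors are $t_1t_2$ and $t_2t_3$, and $v=(1,-1,1)$. In this direction one superdiagonal entry grows, the other shrinks, and the corner entry stays fixed.
\end{example}

\subsection{The direction}

\begin{lemma}\label{lem:v}
Some $v\in\ker\Lambda$ satisfies~\eqref{v}.
\end{lemma}

\begin{proof}
It suffices to show that none of the linear forms $v_k$ and $v_k-v_l$ occurring in~\eqref{v} vanishes on $\ker\Lambda$. A form that vanishes there equals $\xi\circ\Lambda$ for some $\xi\in\ka^*$. For our forms, $\xi$ would be non-zero on exactly one, respectively exactly two, positive coroots.

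Consider an irreducible component, of rank $r'\ge2$, on which $\xi\ne0$. The number of positive coroots of this component on which $\xi$ is non-zero is unchanged by $W$. To count them we may assume that $\xi$ is dominant, and positive on a simple coroot $\alpha^\vee$. Then $\xi$ is positive on every positive coroot whose support contains $\alpha^\vee$. Summing along paths in the Dynkin diagram gives $r'$ such coroots. There are three in type $B_2$ and five in type $G_2$.

Hence the count is at least three, except in type $A_2$, where it is at least two. This leaves only a form $v_k-v_l$ with both indices in one component of type $A_2$. On that component the word is $(a,b,a)$ and the kernel contains $(1,-1,1)$. Since $i_k\ne i_l$, the form does not vanish on this vector.
\end{proof}

\subsection{Dominance of the corner coefficient}
Expanding the exponentials gives a finite sum
\begin{equation}\label{expand}
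\pi_i(n(\tau))=\sum_{\nu\in\Z_{\ge0}^m}e^{\nu\cdot\tau}C_{i,\nu}.
\end{equation}
The operator $C_{i,\nu}$ raises the height of a weight by $|\nu|=\sum\nu_k$. So $C_{i,\nu}=0$ unless $|\nu|\le d_i:=\omega_i(2\rho^\vee)$. The terms with $|\nu|=d_i$ map the lowest weight space to the highest and vanish on the other weight spaces. By (P2) their sum is $e^{\omega_i(\Lambda\tau)}R_i$, where $R_i$ is a fixed operator of rank one and norm one.

\begin{lemma}\label{lem:dom}
For every $H_0\in\ka^+$ there is $\tau^0\in\R^m$, with $\|\tau^0\|\ll1+\|H_0\|$ and $\Lambda\tau^0=H_0$, such that
\[
\nu\cdot\tau^0\le\omega_i(H_0)+O(1)\qquad\text{whenever }C_{i,\nu}\ne0.
\]
\end{lemma}

\begin{proof}
We first solve the problem with an extra diagonal factor, and then remove that factor by averaging over $W$.

Let $w\in W$ have length $l$, and put $Y_w=w^{-1}H_0$. Choose a reduced word $\mathbf j$ of $w_0$ that begins with a reduced word of $w$. Define $y\in\R^m$ by $y_k=0$ for $k\le l$ and $y_k=\alpha_{j_k}(Y_w)$ for $k>l$. For $\xi\in\R^m$ we have
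\begin{equation}\label{factor}
n_{\mathbf j}(y+\xi)e^{Y_w}=x_{j_1}(e^{\xi_1})\cdots x_{j_l}(e^{\xi_l})\;e^{Y_w}\;x_{j_{l+1}}(e^{\xi_{l+1}})\cdots x_{j_m}(e^{\xi_m}).
\end{equation}
Define $\tau^w$ by $n(\tau^w)=n_{\mathbf j}(y)$. By (P1), $\|\tau^w\|\ll1+\|H_0\|$.

Put $w_k=s_{j_1}\cdots s_{j_k}$ for $k\ge1$. For the roots $\beta_k$ attached to $\mathbf j$ we have $\alpha_{j_k}(Y)\beta_k^\vee=w_ks_{j_k}Y-w_kY$. The sum defining $\Lambda_{\mathbf j}y$ therefore telescopes, and (P2) gives
\begin{equation}\label{tele}
\Lambda\tau^w=\Lambda_{\mathbf j}y=wY_w-w_0Y_w=H_0-w_0Y_w.
\end{equation}

If $\|\tau-\tau^w\|\le1$, then by (P1) we have $n(\tau)=n_{\mathbf j}(y+\xi)$ with $\xi$ bounded. So~\eqref{factor} shows that
\[
\|\pi_i(n(\tau)e^{Y_w})\|\ll\|\pi_i(e^{Y_w})\|=e^{\omega_i(H_0)}.
\]
Distinct exponentials are linearly independent on the unit ball. Hence, after inserting~\eqref{expand}, the same bound holds for each term separately.

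Suppose that $C_{i,\nu}\ne0$. Choose a weight $\mu$, independently of $w$, on whose weight space $C_{i,\nu}$ is non-zero. We have shown that
\begin{equation}\label{ineq}
\nu\cdot\tau^w+\mu(Y_w)\le\omega_i(H_0)+O(1).
\end{equation}
Let $\tau^0$ be the mean of the $\tau^w$ over $w\in W$. Since $\sum_wY_w=0$, the lemma follows by averaging~\eqref{tele} and~\eqref{ineq}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:curve}}
Take $v$ from Lemma~\ref{lem:v}. Apply Lemma~\ref{lem:dom} to $H_0=H-L\rho^\vee\in\ka^+$, and put $\tau^*=\tau^0+\frac L2(1,\dots,1)$. Since $\Lambda(1,\dots,1)=2\rho^\vee$, we have $\Lambda\tau^*=H$. For a non-zero term of~\eqref{expand} with $|\nu|<d_i$,
\[
\nu\cdot\tau^*\le\omega_i(H_0)+\tfrac L2(d_i-1)+O(1)=\omega_i(H)-\tfrac L2+O(1).
\]
Hence there is $c_2>0$ such that, on the ball of radius $c_2L$ around $\tau^*$, the function
\[
e^{-\omega_i(\Lambda\tau)}\pi_i(n(\tau))-R_i
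\]
and each of its derivatives is $O(e^{-L/4})$. The constants depend on the order of the derivative.

The operator norm is a smooth function near $R_i$, because the top singular value of $R_i$ is simple. By~\eqref{norm},
\[
\kappa(n(\tau))=\Lambda\tau+\mathcal E(\tau)
\]
on this ball, where $\mathcal E$ and each of its derivatives is again $O(e^{-L/4})$.

Let $\Lambda^+$ be a linear right inverse of $\Lambda$, and put $c_1=c_2/(2\|v\|)$. For $0\le s\le c_1L$, the map
\[
z\longmapsto-\Lambda^+\mathcal E(\tau^*+sv+z)
\]
is a contraction of the unit ball. Its fixed point $z(s)$ satisfies the required equation. Implicit differentiation gives the bounds on its derivatives. \qed

\section{Bound for the number of irregular scales}

\begin{lemma}\label{lem:entropy}
Let $F\subset N$ be bounded with $|F|>0$, and let $M\in\Z$. If a measurable set $\Omega'$ contains $F\,x_i([-2^M,2^M])$, then
\[
\sum_{j\le M}b_{i,j}(F)\ll_\eta\log\frac{|\Omega'|}{|F|}.
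\]
\end{lemma}

\begin{proof}
Let $\mu$ be the normalized Haar measure on $F$, and put $f_j=\EE_{i,j}1_F$. Then $0<f_j\le1$ holds $\mu$-almost everywhere, and $\int f_j^{-1}d\mu=|\{f_j>0\}|/|F|$ is finite.

Put $Y_j=\log(f_{j-1}/f_j)$ and $\Psi(y)=e^{-y}-1+y\ge0$. We have
\[
\int e^{-Y_j}\,d\mu=\frac1{|F|}\int_{\{f_{j-1}>0\}}f_j\le1,
\]
so that $\int\Psi(Y_j)\,d\mu\le\int Y_j\,d\mu$. The right-hand sides telescope. Together with Jensen's inequality this gives
\begin{equation}\label{ent}
\sum_{j\le M}\int\Psi(Y_j)\,d\mu\le\int\log\frac1{f_M}\,d\mu\le\log\frac{|\Omega'|}{|F|}.
\end{equation}

Put $a=\frac12\eta\log2$. If $x$ is not $(i,j)$-regular, then $Y_j(x)+\dots+Y_{j-k+1}(x)>2ak$ for some $k\ge1$. Thus the mean of $(Y_l(x)-a)_+$ over the window $j-k<l\le j$ exceeds $a$. Starting from the largest irregular index $j\le M$ and moving down, we cover all irregular indices by disjoint windows of this kind. The number of irregular indices is therefore at most
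\[
a^{-1}\sum_{j\le M}(Y_j(x)-a)_+\ll_\eta\sum_{j\le M}\Psi(Y_j(x)).
\]
Integrate over $x$ and use~\eqref{ent}.
\end{proof}

\section{Horospheres and end of the proof of Theorem~\ref{thm:main}}

\subsection{The bound on a unipotent orbit}
For an integer $M\ge0$ put $a_M=\exp(M\log2\cdot\rho^\vee)$ and $\Omega_M=a_M\cN(1)a_M^{-1}$.

\begin{proposition}\label{prop:horo}
There are $c_3>0$, independent of $H$, and an integer $0\le M\ll\|H\|$ with the following property. If $F\subseteq\Omega_M$ and $\kappa(x^{-1}y)\ne H$ for all $x,y\in F$, then
\[
|F|\ll e^{-c_3L}|\Omega_M|.
\]
\end{proposition}

\begin{proof}
We first fix the constants. Let $\eps_0$ be as in Proposition~\ref{prop:local}. For $\eps_1>0$ consider the compact family of curves
\[
\gamma_u(s)=x_{i_1}(u_1e^{v_1s})\cdots x_{i_m}(u_me^{v_ms}),\qquad0\le s\le1,
\]
where $u\in[0,\eps_1]^m$ and $\max_{k:\,i_k=i}u_k\ge\eps_1/2$ for every $i$. Choose $\eps_1$ so that all these curves lie in $\cN(\eps_0/2)$. We have
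\[
\chi_i(\gamma_u(s))=\sum_{k:\,i_k=i}u_ke^{v_ks}.
\]
By~\eqref{v}, these $r$ functions and the constant function are linearly independent. Lemma~\ref{lem:smooth} and compactness give one pair $(B,\theta)$ that works for all curves sufficiently close to the family in $C^\infty$. Fix the corresponding $\eta$ from Proposition~\ref{prop:local}.

Now take the curve of Proposition~\ref{prop:curve}. For an integer $t\in[0,c_1L-1]$ put
\[
p_i(t)=\max_{k:\,i_k=i}(\tau_k^*+tv_k),
\]
and let $j_i(t)$ be the least integer with $e^{p_i(t)}\le\eps_12^{j_i(t)}$. Choose $M\ll\|H\|$ larger than all the $j_i(t)$. The function $p_i$ is convex and piecewise linear, and its slopes are among the non-zero numbers $v_k$. Hence
\begin{equation}\label{fibers}
\#\{t:j_i(t)=j\}\ll1\qquad\text{for all }i,j.
\end{equation}

Fix $t$, and let $a\in\exp\ka$ satisfy $\alpha_i(\log a)=j_i(t)\log2$ for all $i$. Consider
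\[
\gamma(s)=a^{-1}\,n\bigl(\tau^*+(t+s)v+z(t+s)\bigr)\,a,\qquad0\le s\le1.
\]
This is obtained from a curve $\gamma_u$ by multiplying its $k$-th parameter by $e^{z_k(t+s)}$. Since $L$ is large, $\sigma_\gamma$ is $(B,\theta)$-smoothing and supported in $\cN(\eps_0)$.

We may assume that $|F|>0$. By hypothesis, $a^{-1}Fa$ contains no pair $x,x\gamma(s)$. So Proposition~\ref{prop:local} shows that for some $i$,
\[
b_{i,j_i(t)}(F)=b_{i,0}(a^{-1}Fa)>\eta.
\]
Sum this over $t$, and use~\eqref{fibers} and Lemma~\ref{lem:entropy}. In that lemma we take $\Omega'=\Omega_Mx_i([-2^M,2^M])$. This is the conjugate by $a_M$ of a fixed compact set, so $|\Omega'|\ll|\Omega_M|$. We obtain
\[
L\ll\sum_{i=1}^r\sum_{j\le M}b_{i,j}(F)\ll1+\log\frac{|\Omega_M|}{|F|}.\qedhere
\]
\end{proof}

\subsection{From unipotent orbits to balls}
Assertion (i) of Theorem~\ref{thm:main} follows from (ii) by letting $R\to\infty$ and enlarging $C$. Assertion (ii) is trivial when $L$ is bounded. So let $L$ be large, and let $E\subseteq B_R$ be a compact set that does not realize $H$.

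For every $g\in G$, Proposition~\ref{prop:horo} applies to the set $\{n\in\Omega_M:gno\in E\}$. For $Y\in\ka$ and $n\in\Omega_M$ put
\[
\phi(Y):=\int_K1_E(ke^{-Y}o)\,dk,\qquad\Theta_n(Y):=\kappa(n^{-1}e^Y).
\]
Then $\phi(\Theta_n(Y))=\int_K1_E(ke^{-Y}no)\,dk$. Taking $g=ke^{-Y}$ and integrating over $k$, we get
\begin{equation}\label{avg}
\frac1{|\Omega_M|}\int_{\Omega_M}\phi(\Theta_n(Y))\,dn\ll e^{-c_3L}.
\end{equation}

Let $D(Y,t)$ denote the closed ball of radius $t$ around $Y$ in $\ka$. Call $Y_0\in\ka^+$ \emph{deep} if $L(Y_0)\ge C_1\|H\|$. Since $M\ll\|H\|$, we can choose $C_1$ so large that
\[
d(e^{-Y}n^{-1}e^Yo,o)\le1
\]
for all deep $Y_0$, all $Y\in D(Y_0,2)$ and all $n\in\Omega_M$.

By~\eqref{lip}, the map $\Theta_n$ is $1$-Lipschitz and satisfies $\|\Theta_n(Y)-Y\|\le1$ on $D(Y_0,2)$. For $Z\in D(Y_0,1)$, the map $Y\mapsto Z+Y-\Theta_n(Y)$ sends $D(Y_0,2)$ to itself, so it has a fixed point by Brouwer's theorem. Thus $\Theta_n(D(Y_0,2))\supseteq D(Y_0,1)$. The area formula and~\eqref{avg} now give
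\begin{equation}\label{unit}
\int_{D(Y_0,1)}\phi\le\frac1{|\Omega_M|}\int_{\Omega_M}\int_{D(Y_0,2)}\phi(\Theta_n(Y))\,dY\,dn\ll e^{-c_3L}.
\end{equation}

In polar coordinates, with a suitable normalization of $dY$,
\[
\vol(E)=\int_{\ka^+\cap D(0,R)}\phi(Y)J(Y)\,dY,\qquad J(Y)=\prod_{\alpha>0}(\sinh\alpha(Y))^{m_\alpha}.
\]
Here $\alpha$ runs over the positive restricted roots of $G$, with multiplicities $m_\alpha$. Put $2\rho=\sum m_\alpha\alpha$. Then $J\ll e^{2\rho}$ on $\ka^+$, and $J\asymp e^{2\rho}$ near deep points.

Cover $\ka^+\cap D(0,R)$ by the unit balls around a maximal $1$-separated subset. By~\eqref{unit}, the balls with deep centers contribute
\[
\ll e^{-c_3L}\sum_{Y_0\text{ deep}}e^{2\rho(Y_0)}\ll e^{-c_3L}\vol(B_R).
\]

The other centers lie within distance $O(\|H\|)$ of a wall. Let $h=\|2\rho\|$, and let $h'$ be the maximum of $2\rho$ on the unit vectors in the walls. Since $\rho$ is regular, we have $h'<h$ and $\vol(B_R)\gg e^{hR}$. The remaining balls therefore contribute
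\[
\ll R^re^{h'R+O(\|H\|)}\ll e^{-(h-h')R/2}\vol(B_R),
\]
provided that $R\ge C\|H\|$ with $C$ large. Since $L\ll\|H\|\ll R$, this proves Theorem~\ref{thm:main}. \qed

\end{document}
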